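\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cE}{\mathcal E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{Sharp covering time of a random walk interacting with an Ising landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a random walker that flips the spins of a two-dimensional spin-1/2 Ising lattice and is biased by the energy it can gain. The dynamics is that of Agliari, Burioni, Cassi and Vezzani, with either the waiting probability or the flip acceptance adjusted to restore detailed balance. At every temperature, including the critical one, we prove that the time needed to cover a torus of $N$ sites is asymptotic to $\alpha N(\log N)^2$. Here $\alpha=1/(2\pi\kappa)$, and $\kappa$ is the diffusivity of the walker. The same constant determines the decay rate of the unvisited fraction, the number of returns to the origin and the number of distinct sites visited. Four temperature-dependent amplitudes are thus reduced to one. The proof needs no bound on the relaxation time of the spins.
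\end{abstract}
\maketitle

\section{Introduction}

The rate at which a diffusing particle explores a surface controls search and trapping processes. For the unbiased random walk (URW) on the square lattice, the numbers of returns and of distinct sites visited are classical \cite{de,mw}. Dembo, Peres, Rosen and Zeitouni proved that its covering time on a torus of $N$ sites is asymptotic to $\pi^{-1}N(\log N)^2$ \cite{dprz}. Corrections \cite{ding,bk,abe} and, recently, limit laws \cite{zhou,drz} have followed, for the walk and for Brownian motion. In a frozen reversible medium, covering times are governed by the Gaussian free field \cite{dlp}. Planar Green functions are understood for static and for externally driven conductances \cite{ads}.

Much less is known when the walker itself modifies the medium, since its position is then not Markovian. The diffusivity of once-reinforced walk was established only recently, in high dimension and at weak coupling \cite{ek}. Covering times have been studied for the elephant walk \cite{qin}, whose memory is not attached to the sites.

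Agliari, Burioni, Cassi and Vezzani \cite{abcv}, building on \cite{bbcv,earlier}, simulated a biased random walker (BRW) that flips Ising spins and is attracted by the sites where a flip lowers the energy. Their data for the covering time ${\cal T}_N$, the returns $R_n$ and the distinct sites $D_n$ fit the laws
\begin{equation}\label{fits}
{\cal T}_N\approx\alpha N(\log N)^2,\qquad R_n\approx a_R\log n,\qquad
D_n\approx \frac{a_Dn}{\log n},\qquad D_n\approx N(1-e^{-nA_D}),
\end{equation}
the last one at long times. The four amplitudes were fitted separately, and all appeared to be extremal at the critical point. We know of no earlier proof of the covering law for a walker coupled to interacting spins.

The aim of this work is to prove (\ref{fits}) and to identify the amplitudes, for arbitrary coupling strength and at all temperatures. We obtain
\begin{equation}\label{amplitudes}
\alpha=a_R=\frac1{a_D}=\lim_{N\to\infty}\frac1{A_DN\log N}=\frac1{2\pi\kappa}.
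\end{equation}
The result holds for a general class of local spin-1/2 rules obeying detailed balance. One member has exactly the flip probabilities of \cite{abcv}, and another has exactly its hopping probabilities. The unmodified rule of \cite{abcv} violates detailed balance and is \emph{not} covered.

The difficulty is that covering is decided by events of probability $N^{-1}$, about which a central limit theorem says nothing. Moreover, the spins relax slowly at and below the critical temperature. For the upper bound we construct local flows that are almost free of divergence. This step plays the role of the closed-form lemma of Varadhan's nongradient method \cite{var,vy}, but uses no spectral gap. For the lower bound we use likelihood ratios of tilted dynamics, which are exactly uncorrelated when the tilts act in disjoint regions.

The paper is organized as follows. Section~\ref{dyn} defines the dynamics and states the theorem, and Sec.~\ref{urw} compares $\alpha$ with its unbiased value. Sections~\ref{avg}--\ref{res} develop the estimates. They are applied to the covering time in Sec.~\ref{cov} and to $R_n$ and $D_n$ in Sec.~\ref{ret}. Section~\ref{concl} discusses what remains open.

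\section{Diffusive Dynamics}\label{dyn}

Spins $\sigma_x=\pm1$ occupy a torus of $N=L^2$ sites, with unit coupling, zero field and inverse temperature $0\le\beta<\infty$. Let $\nu$ be their Ising measure. Let $\mu$ be the symmetric mixture of the plus and minus states on $\mathbb Z^2$. We also allow $L=\infty$, and then $\nu=\mu$.

For a function $g$ of the spins, $g_x$ is its translate to $x$. It is \emph{even} if $g(-\sigma)=g(\sigma)$. It is \emph{local}, of range $r$, if it depends only on the spins in $B_r=[-r,r]^2$. Flipping the spin at $x$ gives the configuration $\sigma^x$, at an energy cost $\Delta E_x$. Set
\[
p_x=\frac1{1+e^{\beta\Delta E_x}},\qquad w_x=\frac12+p_x,\qquad Z_x=w_x+\sum_{y\sim x}w_y .
\]
The rule of \cite{abcv} factorizes into two stages. The walker moves from $x$ to $y$, with $y\sim x$ or $y=x$, with probability $w_y/Z_x$. It then flips $\sigma_y$ with probability $p_y/w_y$. The two stages can be balanced in either of the following ways.

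\begin{itemize}
\item[(A)] \emph{Change only the waiting weight.} Let $\tilde Z_x=\max_{\sigma_x}\sum_{y\sim x}w_y+\min_{\sigma_x}w_x$. The walker hops to $y\sim x$ with probability $w_y/\tilde Z_x$, and otherwise waits. Flips are unchanged. Put $\tilde m=w\tilde Z$.
\item[(B)] \emph{Change only the flip acceptance.} Hops are unchanged. A proposed flip at $y$ is accepted with probability $\min\{1,Z_y(\sigma^y)/Z_y(\sigma)\}$. Put $\tilde m=wZ$.
\end{itemize}

In both cases the hop kernel $M$ and the flip kernel $F$ are reversible for $\nu(\sigma)\tilde m_x(\sigma)$. Indeed, a hop carries the symmetric flux $\nu w_xw_y$, while $\nu p_x$, $\tilde Z_x$ and $\min\{Z_x(\sigma),Z_x(\sigma^x)\}$ are unchanged by flipping $\sigma_x$.

On each pair $\{\sigma,\sigma^x\}$ the two flip probabilities sum to at most one, by concavity of $p/(p+\frac12)$. Thus $F=\varrho I+(1-\varrho)\Pi$ there, with $0\le\varrho<1$ and $\Pi$ the equilibrium projection. Hence $F^{1/2}$ is a Markov kernel with positive entries on that pair. In the steady state, the walker has the same law under $MF$ as under $P=F^{1/2}MF^{1/2}$.

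We use only the following properties of the kernel $P$ on states $\omega=(\sigma,x)$.
\begin{itemize}
\item[(P1)] It is reversible for $\nu(\sigma)m_x(\sigma)$, where $m$ is positive, even and local, and $\mu(m)=1$.
\item[(P2)] A step moves the walker by at most one lattice unit and alters spins only at its initial and final sites. The probabilities are local and independent of $L$. They are invariant under translations, symmetries of the square and global spin reversal.
\item[(P3)] Doing nothing, flipping without moving, and hopping to a given neighbor without flipping all have positive probability. We call the last two \emph{elementary moves}.
\end{itemize}

Write $\langle f\rangle=\sum_x\nu(m_xf(\cdot,x))$. For a function $u$ of a transition, put $Pu(\omega)=\sum_{\omega'}P(\omega,\omega')u(\omega,\omega')$. Let $df=f(\omega')-f(\omega)$, and let $dX=(dX^1,dX^2)$ be the displacement. The Dirichlet form is $\cE(f)=\frac12\langle P(df)^2\rangle$. A \emph{flow} $\Theta$ is an antisymmetric function of a transition. Reversibility gives
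\begin{equation}\label{parts}
\langle P(\Theta\,df)\rangle=-2\langle f\,P\Theta\rangle .
\end{equation}
For translation-covariant $u$, set $[u](\sigma)=m(\sigma)Pu(\sigma,0)$ and $\|u\|^2=\mu([u^2])$. Thus $[\Theta]$ is the divergence of $\Theta$. For functions of the spins, $\|\cdot\|$ is the norm of $L^2(\mu)$.

The diffusivity is defined by the usual variational formula \cite{kv,dfgw},
\begin{equation}\label{kappa}
\kappa=\inf_\varphi\|dX^1+d\varphi\|^2 ,
\end{equation}
where $\varphi$ is even and local and is read as $(\sigma,x)\mapsto\varphi_x(\sigma)$. Keeping only the elementary hop along $e_1$ gives $\kappa\ge c\inf_\varphi\mu((1+\varphi_{e_1}-\varphi)^2)\ge c>0$.

Let $\Theta_*^i$ be the element of least norm in the closure of $\{dX^i+d\varphi\}$. It is orthogonal to every $d\varphi$. By uniqueness, $\Theta_*$ transforms as a vector under the symmetries of the square. Consequently
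\begin{equation}\label{star}
[\Theta^i_*]=0,\qquad \mu([\Theta_*^i\Theta_*^j])=\mu([\Theta_*^i\,dX^j])=\kappa\delta_{ij}.
\end{equation}

\begin{theorem}\label{main}
Assume (P1)--(P3), let $0\le\beta<\infty$, and put $\alpha=1/(2\pi\kappa)$. Start the system in its steady state.
\begin{itemize}
\item[(i)] As $N\to\infty$, ${\cal T}_N/[N(\log N)^2]\to\alpha$ in probability and in mean.
\item[(ii)] For fixed $0<c<C$ and $cN\log N\le n\le CN(\log N)^2$,
\[
1-\frac{\mathbb ED_n}N=\exp\Big[-(1+o(1))\frac n{\alpha N\log N}\Big].
\]
\item[(iii)] If $n\to\infty$ and $n=o(N\log N)$, then $\mathbb ER_n\sim\alpha\log n$ and $\mathbb ED_n\sim n/(\alpha\log n)$. This includes $L=\infty$, with the walker started at $0$ and spin law $m\mu$.
\end{itemize}
\end{theorem}

\section{BRW versus URW}\label{urw}

The unbiased walker that waits with probability $1/5$ has $\kappa=2/5$, so its amplitude is $\alpha_0=5/(4\pi)$. For rules (A) and (B), with $e=e_1$, we claim that
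\begin{equation}\label{bounds}
\frac{\mu(\tilde m)}{4\pi\,\mu(w_0w_e)}\le\alpha\le\frac{\mu(\tilde m)}{4\pi}\,\mu\Big(\frac1{w_0w_e}\Big).
\end{equation}
The first inequality is the choice $\varphi=0$ in (\ref{kappa}). For the second, condition on the middle step of $F^{1/2}MF^{1/2}$. With $\tilde\varphi=F^{1/2}\varphi$, the Jensen and Cauchy--Schwarz inequalities give
\[
\mu(\tilde m)\|dX^1+d\varphi\|^2\ge2\mu\big(w_0w_e(1+\tilde\varphi_e-\tilde\varphi)^2\big)\ge\frac2{\mu(1/(w_0w_e))}.
\]

As $\beta\to0$, we have $w\to1$ and $Z,\tilde Z\to5$. As $\beta\to\infty$, we have $w\to\frac12$ and $Z,\tilde Z\to\frac52$ in $\mu$-probability. In both limits (\ref{bounds}) gives $\alpha\to\alpha_0$.

For rule (B), $\mu(\tilde m)=\mu(w^2)+4\mu(w_0w_e)$, whence
\[
\alpha\ge\alpha_0+\frac{\mu((w_0-w_e)^2)}{8\pi\,\mu(w_0w_e)}>\alpha_0\qquad(0<\beta<\infty).
\]
The bias therefore slows covering at every finite positive temperature, and $\alpha$ is not monotone in the temperature. Both features were seen in the simulations of \cite{abcv}.

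\section{Local Averages}\label{avg}

The only quantitative property of the Ising model that we need is the following. For even $g$ of range $r\ge1$, and the Ising measure in $B_n$, $n\ge r$, with any boundary condition $\xi$,
\begin{equation}\label{mix}
|\mu^\xi_{B_n}(g)-\mu(g)|\le C\|g\|_\infty r^2n^{-c}.
\end{equation}
At $\beta_c$, the magnetization at the center of $B_n$ with plus boundary condition is $O(n^{-c})$ \cite{dhn}. Monotonicity in $\beta$ and the monotone coupling then give (\ref{mix}) for $\beta\le\beta_c$.

For $\beta>\beta_c$, Theorem~1.1 of \cite{cv} states that, for all $g$ of range at most $n^{1/4}$, $\mu^\xi_{B_n}(g)$ equals a convex combination of $\mu^+(g)$ and $\mu^-(g)$ up to $O(\|g\|_\infty n^{-1/8})$. For even $g$ this is (\ref{mix}), which is trivial when $r>n^{1/4}$.

In particular $\nu(m)\to1$ as $L\to\infty$. We suppress this normalization factor below.

From now on $\ell\to\infty$ and $10\ell\le L\le\infty$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has $\nu$-probability $O(\ell^{-A})$ for every $A$, uniformly in $L$. An even function is \emph{moderate} if its range and supremum are bounded by a fixed power of $\log\ell$.

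\begin{lemma}\label{lavg}
Fix $0<\delta<1$, and let $g$ be moderate. W.o.p., simultaneously for all $u$ supported in $B_\ell$,
\[
\Big|\sum_xu(x)\big(g_x-\mu(g)\big)\Big|\le\ell^{-c}\sum_x|u(x)|+C\|g\|_\infty\ell^{\delta/2}\sum_x|\nabla u(x)|,
\]
where $c>0$ depends on $\delta$.
\end{lemma}

\pf Tile the lattice by squares of side $s=\lceil\ell^{\delta/2}\rceil$. Split each square into residue classes modulo $3n$, where $n=\lfloor\sqrt s\rfloor$. Each class has at least $cs$ points.

Condition on the spins outside the boxes $x+B_n$, with $x$ in one class. The $g_x$ become independent, and by (\ref{mix}) their means are within a negative power of $\ell$ of $\mu(g)$. By Hoeffding's inequality, w.o.p.\ all the square averages are within $\ell^{-c}$ of $\mu(g)$. Now replace $u$ by its mean on each square and use the $\ell^1$ Poincar\'e inequality. \fin

The same proof shows that $\sum_xm_x=(1+o(1))N$ w.o.p.\ when $\ell=\lfloor L/10\rfloor$.

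For frozen spins, put $e(f)=\sum_x|\nabla f(\sigma,x)|^2$. By (P3) and the logarithmic resistance of the square lattice,
\begin{equation}\label{frozen}
\nu(e(f))\le C\cE(f),\qquad |f(\sigma,x)-f(\sigma,y)|^2\le C(\log r)\,e(f)\quad(x,y\in B_r,\ r\ge2).
\end{equation}

We also need trial functions. Let $\ell^\delta\le r\le r'\ell^{-\delta}$ and $r'\le\ell$. Smoothing a logarithm at both ends gives a radial function $H$, equal to $0$ for $|y|\le r$ and to $1$ for $|y|\ge r'$, such that
\[
\int|\nabla H|^2=\frac{2\pi+o(1)}{\log(r'/r)},\qquad |\nabla^iH(y)|\le\frac C{|y|^i\log\ell}\quad(i=1,2).
\]
Fix local $\varphi=(\varphi^1,\varphi^2)$ with $dX+d\varphi$ close to $\Theta_*$. We call
\[
h(\sigma,y)=H(y)+\nabla H(y)\cdot\varphi_y(\sigma)
\]
the \emph{ramp} from $r$ to $r'$. It satisfies $dh=\nabla H(y)\cdot(dX+d\varphi)+O(|y|^{-2}/\log\ell)$. Given $\varepsilon>0$, Lemma~\ref{lavg} and (\ref{star}) allow us to choose $\varphi$ so that
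\begin{equation}\label{ramp}
\frac12\sum_ym_y\,P(dh)^2(\sigma,y)\le\frac{1+\varepsilon}{2\alpha\log(r'/r)}\qquad\text{w.o.p.}
\end{equation}
For every $\sigma$ the left side is $O(1/\log\ell)$.

\section{Local Flows}\label{flows}

The optimal flow $\Theta_*$ is only square integrable, so it cannot be used directly on rare events. We replace it by a moderate flow whose divergence has very small large-scale fluctuations.

Let $\sE_z$ be the conditional expectation given all spins except $\sigma_z$, and let $\sD_z=1-\sE_z$. Translations define
\[
\nabla_ig=g_{e_i}-g,\qquad \nabla\cdot j=\sum_i\big(j^i-j^i_{-e_i}\big),\qquad Q=1+\tfrac18\nabla\cdot\nabla .
\]
Thus $Q$ averages over one step of a lazy walk. The spectral measure $S_g$ on $[-\pi,\pi]^2$ is defined by $\mu(gg_z)=\int e^{ik\cdot z}S_g(dk)$. When these covariances are summable, its density with respect to normalized Lebesgue measure is $S_g(k)=\sum_z\mu(gg_z)\cos(k\cdot z)$.

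\begin{lemma}\label{lflow}
Fix $\varepsilon,q>0$. For all small $\gamma>0$, with $n=\lceil\gamma^{-q}\rceil$, there are even covariant local flows $\Theta^1,\Theta^2$ with the following properties. They transform as a vector, their range and supremum are bounded by a fixed power of $1/\gamma$, and
\[
\|\Theta^i-\Theta^i_*\|\le\varepsilon,\qquad[\Theta^i]=Q^nv^i .
\]
Here $v^i$ has range at most $\gamma^{-2}$, $\|v^i\|_\infty\le\gamma^{-4}$, $\sE_0v^i=0$ and $S_{v^i}(0)\le\gamma$.
\end{lemma}

\pf We treat one component and drop its index. Route each transition through a flip at the initial site, a hop and a flip at the final site, omitting the moves not needed. This assigns to each covariant flow a hop flux $j$ and a flip flux $v$, with
\[
[\Theta]=\nabla\cdot j+v,\qquad\sE_0v=0 .
\]
Conversely, by (P3), every such pair comes from a flow on elementary moves. Both maps are linear, are bounded in $L^2$ and $L^\infty$, and enlarge ranges by at most a constant.

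Let $(j^*,v^*)$ correspond to $\Theta_*$, so that $v^*=-\nabla\cdot j^*$. It suffices to find a local pair $(j,v)$ close to $(j^*,v^*)$, with the stated bounds, such that $\nabla\cdot j+v=Q^nv$. Indeed, we can then take a fixed local approximation of $\Theta_*$ and add a small flow on elementary moves to make its fluxes equal to $(j,v)$.

\emph{Step 1: a first localization.} Let $R$ be a large power of two, and let $a(x)=R^{-4}\prod_i(R-|x_i|)_+$. Then
\[
\textstyle\sum a=1,\qquad\sum|\nabla a|\le C/R,\qquad|\hat a(p)|\le C(1+R|p|)^{-2}.
\]
Let $\Pi^x$ be the conditional expectation given the spins in $B_{2R}-x$. Put
\[
v'=\sum_xa(x)\Pi^xv^*,\qquad j'=\sum_xa(x)\Pi^xj^*,\qquad r'=v'+\nabla\cdot j'.
\]
The functions $v',j'$ have range $3R$ and converge to $v^*,j^*$ in $L^2$ as $R\to\infty$. The Markov property gives $\sE_0v'=0$. Summing by parts and using $\sum\nabla a=0$, we find
\begin{equation}\label{rprime}
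r'=\sum_{i,x}\nabla_ia(x)\,\big(\Pi^xj^{*i}-j^{*i}\big)_{-e_i},\qquad\text{so that}\quad\|r'\|=o(1/R).
\end{equation}

Next let $g^k=\Pi^0\sum_xa(x)e^{ik\cdot x}v^*_x$. Regrouping terms shows that $v'$ and $g^k$ have the same Fourier sum of translates at wave number $k$. Each term of $g^k$ is annihilated by some $\sE_x$ with $x\in B_R$. Hence $g^k$ is orthogonal to $g^k_y$ for $y\notin B_{3R}$, and $S_{v'}(k)\le CR^2\|g^k\|^2$. Since $\Pi^0$ is a contraction,
\begin{equation}\label{theta}
\sup_{|k|\le1/R}S_{v'}(k)\le\theta_R:=CR^2\int(1+R|p|)^{-4}S_{v^*}(dp).
\end{equation}
Now $S_{v^*}(dp)\le|p|^2\sum_iS_{j^{*i}}(dp)$, so $\theta_R$ is summable over the powers of two. We restrict $R$ to a subsequence on which $\theta_R\log R\to0$.

\emph{Step 2: removing the fluctuations at zero wave number.} We use the heat-bath generator ${\cal G}=-\sum_z\sD_z$ as an auxiliary tool. For $\gamma$ small in terms of $R$, set
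\[
u=(\gamma-{\cal G})^{-1}v',\qquad\psi=\sum_z\sD_0u_z,\qquad v=v'-\psi .
\]
By finite speed of propagation \cite{liggett}, flipping $\sigma_z$ changes $e^{t{\cal G}}v'$ by at most $C_R\min\{1,e^{Ct-|z|}\}$. It therefore changes $u$ by at most $C_R\gamma^{-1}e^{-c\gamma|z|}$. In particular $|\psi|\le C_R\gamma^{-3}$.

We have $\sE_0\psi=0$ and $\gamma u=v'-\sum_z\sD_zu$. Since $\mu(g'\,\sD_zg)=\mu(\sD_zg'\,\sD_zg)$, all covariances among translates of $v',u,\psi$ decay exponentially on the scale $1/\gamma$, with prefactors polynomial in $1/\gamma$. So the nonnegative form $(g,g')=\sum_zμ(gg'_z)$ is defined on these functions.

The sums defining $\psi$ and $-{\cal G}u$ differ only by translations of their terms. The form therefore does not distinguish $v'$ from $\gamma u+\psi$. Also $(g,u)=\mu(g\psi)$ whenever $\sE_0g=0$. Hence
\begin{equation}\label{ident}
\begin{gathered}
\mu(v'\psi)=\gamma(u,u)+\|\psi\|^2,\qquad S_v(0)=\gamma^2(u,u),\\
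S_{v'}(0)=\gamma^2(u,u)+2\gamma\|\psi\|^2+S_\psi(0).
\end{gathered}
\end{equation}

We claim that $\mu(v^*\psi)=0$. By recurrence of $\mathbb Z^2$, there are finitely supported functions $0\le\chi\le1$ tending pointwise to $1$ with $\sum|\nabla\chi|^2\to0$. Let $U=\sum_z\chi(z)u_z$. On the one hand, $\mu(v^*U)=\mu(v^*\sD_0U)\to\mu(v^*\psi)$. On the other hand, $\mu(v^*U)=\mu(j^*\cdot\nabla U)$, and
\[
\|\nabla U\|^2\le\sup_kS_u(k)\sum|\nabla\chi|^2\to0 .
\]
This proves the claim. Thus $\mu(v'\psi)\le\|v'-v^*\|\,\|\psi\|$, and for large $R$ the identities (\ref{ident}) give
\begin{equation}\label{psi}
\|\psi\|\le\|v'-v^*\|,\qquad S_v(0)\le\gamma/2,\qquad S_\psi(0)\le\theta_R .
\end{equation}

\emph{Step 3: nonzero wave numbers.} For $|z|>1$, the operators $\sD_0$ and $\sD_z$ are commuting orthogonal projections. Therefore
\[
\mu(\psi\psi_z)=\lim\mu(\sD_0U\,\sD_zU)=\lim\|\sD_0\sD_zU\|^2\ge0 .
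\]
For $z\notin B_{3R}$, the terms of $\mu(vv_z)$ involving $v'$ vanish, so $\mu(vv_z)=\mu(\psi\psi_z)\ge0$ as well. Use $S_g(k)=S_g(0)-\sum_z\mu(gg_z)(1-\cos k\cdot z)$ and discard the nonnegative covariances. This gives, uniformly in $\gamma$,
\begin{equation}\label{pos}
S_\psi(k)\le\theta_R+\|\psi\|^2|k|^2,\qquad S_v(k)\le\gamma+CR^4|k|^2 .
\end{equation}

Put $r=v+\nabla\cdot j'=r'-\psi$ and $I=\int(|k|^2+n^{-1})^{-1}S_r(dk)$. We show that $I\to0$ when first $\gamma\to0$ and then $R\to\infty$. Up to constant factors, the contributions to $I$ are bounded as follows.
\begin{itemize}
\item For $|k|>1/R$, use $r=r'-\psi$. The bound is $R^2\|r'\|^2+\theta_R\log R+\|\psi\|^2$.
\item For $|k|\le1/R$, use $r=v+\nabla\cdot j'$. The term $\nabla\cdot j'$ contributes $\|j'-j^*\|^2+\sum_iS_{j^{*i}}(0<|k|\le1/R)$.
\item For $R^{-3}<|k|\le1/R$, the term $v=v'-\psi$ contributes $\theta_R\log R+\|\psi\|^2$, by (\ref{theta}) and (\ref{pos}).
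\item For $|k|\le R^{-3}$, the term $v$ contributes $\gamma\log n+R^{-2}$, by (\ref{pos}).
\end{itemize}
All of these vanish in the limit, by (\ref{rprime}), (\ref{psi}) and the choice of $R$.

\emph{Step 4: correcting the hop flux.} Define
\[
j=j'+\tfrac18\nabla\sum_{s<n}Q^sr-Q^n\big(j'-\mu(j')\big).
\]
Telescoping gives $\nabla\cdot j+v=Q^nv$. The second term has squared norm at most
\[
C\int|k|^2\min\{n,|k|^{-2}\}^2S_r(dk)\le CI .
\]
The third tends to zero as $n\to\infty$, because $\mu$ is ergodic on even functions. So $(j,v)$ is as close to $(j^*,v^*)$ as we wish, for one large $R$ and all small $\gamma$.

Finally, replace $\psi$ by its conditional expectation given the spins in $B_{\gamma^{-2}}$, and define $v,r,j$ by the same formulas. This changes $v$, $j$ and $S_v(0)$ by $O(e^{-c/\gamma})$ and gives the required ranges. Averaging the resulting pair of flows over the symmetries of the square makes it a vector, and preserves the bounds by convexity. \fin

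We now take $\gamma=(\log\ell)^{-10}$, so that $\Theta$ is moderate. Being local, it is also defined on the torus.

\begin{lemma}\label{lres}
For a sufficiently large fixed $q$, w.o.p.\ there are vector fields $J^i$ and numbers $\bar r^i$, depending on $\sigma$, such that on $B_\ell$
\[
[\Theta^i]_x=\nabla\cdot J^i(x)+\bar r^i,\qquad|J^i|\le(\log\ell)^{-3},\qquad|\bar r^i|\le\ell^{-1}(\log\ell)^{-3}.
\]
\end{lemma}

\pf We first show that, uniformly over deterministic $a$ supported in $B_{2\ell}$ with $\sum a^2=1$,
\begin{equation}\label{subg}
\nu\Big(\Big|\sum_xa(x)[\Theta^i]_x\Big|>\sqrt\gamma\log\ell\Big)\le Ce^{-c(\log\ell)^2}.
\end{equation}
The sum equals $\sum_x\tilde a(x)v_x$, where $v=v^i$ and $\tilde a=Q^na$. We have $\|\tilde a\|_2\le1$ and $\|\tilde a\|_\infty+\|\nabla\tilde a\|_2\le Cn^{-1/2}$.

Tile the lattice by squares $\Lambda$ of side $s=\lceil n^{1/8}\rceil$, and let $Y_\Lambda=\sum_{x\in\Lambda}\tilde a(x)v_x$. For large $q$ we have $|Y_\Lambda|\le\gamma$. Condition on the spins outside $\Lambda$. Then $Y_\Lambda$ is centered, and $v_x,v_y$ are orthogonal for $x,y\in\Lambda$ with $x-y\notin B_{\gamma^{-2}}$.

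Apply (\ref{mix}) to the translates of $v\sum_{z\in B_{\gamma^{-2}}}v_z$ lying at distance more than $\sqrt s$ from the boundary of $\Lambda$, and bound the others trivially. For large $q$, the conditional variance of $\sum_{x\in\Lambda}v_x$ is then at most
\[
s^2\big(S_v(0)+\gamma^{-C}s^{-c}\big)\le2\gamma s^2 .
\]
Split $\tilde a$ into its mean on each square and a remainder. The remainder has $\ell^2$ norm at most $Csn^{-1/2}$. The conditional variances of the $Y_\Lambda$ therefore sum to at most $4\gamma+\gamma^{-C}s^2/n\le5\gamma$.

Divide the squares into four parity classes. Given the spins outside one class, its variables $Y_\Lambda$ are independent. Bernstein's inequality proves (\ref{subg}).

Now regard $B_{2\ell}$ as a torus. Let $\bar r^i$ be the mean of $[\Theta^i]_x$ on it, and put $J^i=\nabla\Delta^{-1}([\Theta^i]-\bar r^i)$. Each value of $J^i$ is a linear form in $[\Theta^i]$ whose coefficients have $\ell^2$ norm $O(\sqrt{\log\ell})$. For $\bar r^i$ that norm is $O(1/\ell)$. Apply (\ref{subg}) and a union bound. \fin

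\section{Effective Resistance}\label{res}

For a bounded function $f(\sigma,x)$, define the nonnegative numbers $f_{\rm in},f_{\rm out}$ by
\[
f_{\rm in}^2=\nu\big(f(\cdot,0)^2\big),\qquad f_{\rm out}^2=|B_\ell|^{-1}\sum_{x\in B_\ell}\nu\big(f(\cdot,x)^2\big).
\]
The next inequality is a version of (\ref{frozen}) with the sharp constant.

\begin{proposition}\label{prop}
Fix $\varepsilon,A>0$. For large $\ell$, for every bounded $f$, and for $(U,V)$ equal to either $(f_{\rm out},f_{\rm in})$ or $(f_{\rm in},f_{\rm out})$,
\[
U^2\le(1+\varepsilon)\,2\alpha(\log\ell)\,\cE(f)+C_\varepsilon V^2+\ell^{-A}\|f\|_\infty^2 .
\]
\end{proposition}

\pf We use the vector-field method familiar from Hardy's inequality. For any flow $\Xi$,
\[
\Xi\,d(f^2)\le(df)^2+\tfrac12\Xi^2\big(f(\omega)^2+f(\omega')^2\big).
\]
Together with (\ref{parts}), this gives
\begin{equation}\label{hardy}
2\cE(f)\ge-\big\langle f^2\,\big(2P\Xi+P(\Xi^2)\big)\big\rangle .
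\end{equation}

Fix a small $\delta>0$, and take $\Theta$ from Lemmas~\ref{lflow} and \ref{lres} with accuracy $\delta$. By symmetry, the matrices $\mu([\Theta^idX^j])$ and $\mu([\Theta^i\Theta^j])$ are scalar. After multiplying $\Theta$ by a constant $1+O(\delta)$, both equal $\tilde\kappa\delta_{ij}$, with $\tilde\kappa=\kappa+O(\delta)$.

Let $\rho=\ell^\delta$. Dilate one smooth radial probability density to discs of radii $\rho$ and $\ell/2$, and call the results $k_{\rm in}$ and $k_{\rm out}$. Label them $k_U,k_V$ according to the choice of $(U,V)$. Let $H$ be the radial solution of
\[
-\Delta H=k_U-k_V,\qquad\min H=\sqrt\delta\log\ell .
\]
It is constant outside the larger disc, and $\max H\le(\frac1{2\pi}+\sqrt\delta)\log\ell$. The field $b=\nabla H/H$ satisfies
\[
|\nabla^ib(x)|\le C_\delta(\log\ell)^{-1}(\rho+|x|)^{-i-1}\qquad(i=0,1,2).
\]

For a transition from $x$ to $x'$, take $\Xi=b(\frac{x+x'}2)\cdot\Theta$. Summing over repeated indices, Taylor's formula gives
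\begin{equation}\label{taylor}
m_x\big(2P\Xi+P(\Xi^2)\big)=2b_i[\Theta^i]_x+\partial_jb_i\,[\Theta^idX^j]_x+b_ib_j[\Theta^i\Theta^j]_x+O\Big(\frac{(\log\ell)^C}{(\rho+|x|)^3}\Big).
\end{equation}
We multiply by $f^2$ and sum over $x$ at fixed $\sigma$. With $f_*=\max_{B_\ell}|f(\sigma,\cdot)|$, every $u$ supported in the larger disc satisfies
\[
\sum|\nabla(f^2u)|\le Cf_*^2\sum|\nabla u|+Cf_*\,e(f)^{1/2}\|u\|_2 .
\]

For the first term of (\ref{taylor}), use Lemma~\ref{lres} and sum by parts. Since $\sum|\nabla b|$, $\|b\|_2$ and $\ell^{-1}\sum|b|$ are at most $C_\delta$, its contribution is w.o.p.\ at most $C_\delta(\log\ell)^{-3}(f_*^2+e(f))$ in absolute value.

The weights $u=\partial_jb_i$ and $u=b_ib_j$ satisfy $\sum|u|\le C_\delta$ and $\sum|\nabla u|+\|u\|_2\le C_\delta/\rho$. By Lemma~\ref{lavg}, the next two terms may thus be replaced w.o.p.\ by
\[
\tilde\kappa(\nabla\cdot b+|b|^2)=\tilde\kappa\,\Delta H/H ,
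\]
at a cost $\ell^{-c}(f_*^2+e(f))$. The Taylor remainder obeys the same bound.

By (\ref{frozen}), $\nu(f_*^2)\le C(\log\ell)\cE(f)+2V^2$. The exceptional spin configurations cost at most $\ell^{-A-1}\|f\|_\infty^2$. Put $\tilde U^2=\nu(\sum k_Uf^2)$ and $\tilde V^2=\nu(\sum k_Vf^2)$. Then (\ref{hardy}) becomes
\[
(2+o(1))\cE(f)\ge\frac{\tilde\kappa}{\log\ell}\Big(\frac{\tilde U^2}{\frac1{2\pi}+\sqrt\delta}-\frac{\tilde V^2}{\sqrt\delta}-V^2\Big)-\ell^{-A-1}\|f\|_\infty^2 .
\]

Finally, apply (\ref{frozen}) on $B_\rho$ and the Poincar\'e inequality on $B_\ell$. They show that, up to factors $1+o(1)$, $\tilde U$ and $\tilde V$ differ from $U$ and $V$ by at most $C(\delta\log\ell\;\cE(f))^{1/2}$. Hence the asserted inequality holds with $1+C\sqrt\delta$ in place of $1+\varepsilon$, where $C$ does not depend on $\delta$. \fin

\section{Covering Time}\label{cov}

In this section $\ell=\lfloor L/10\rfloor$ and $\lambda=1/(\alpha N\log N)$. Let $\tau$ be the first time $k\ge0$ at which the position $X_k$ is $0$, and put $s_k=\mathbb P(\tau>k)$. By translation invariance, $\mathbb ED_k=N(1-s_k)$.

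\subsection{Unvisited fraction and upper bound}

Suppose that $f(\cdot,0)=0$. The Poincar\'e inequality on the torus, and the estimate $\sum_xm_x\sim N$ w.o.p., give
\[
\langle f^2\rangle/N\le(1+\varepsilon)f_{\rm out}^2+C_\varepsilon\cE(f)+L^{-A}\|f\|_\infty^2 .
\]
Proposition~\ref{prop} with $V=0$ therefore implies, for any $\varepsilon,A$ and large $L$,
\begin{equation}\label{eigen}
\cE(f)\ge\lambda'\big(\langle f^2\rangle-L^{-A}\|f\|_\infty^2\big),\qquad\lambda'=(1-\varepsilon)\lambda .
\end{equation}

Take $f(\omega)=\mathbb P_\omega(\tau>n)$. By reversibility, $\langle f^2\rangle=Ns_{2n}$ and $\cE(f)=N(s_{2n}-s_{2n+1})$. The differences $s_k-s_{k+1}$ are nonincreasing, by stationarity. Hence $s_k-s_{k+1}\ge\lambda'(s_{k+1}-L^{-A})$ for both parities of $k$, and
\begin{equation}\label{surv}
s_k\le(1+\lambda')^{-k}+L^{-A}.
\end{equation}

Conversely, let $h$ be the ramp from $\ell^\delta$ to $\ell^{1-\delta}$, truncated to $[0,1]$. Then $\langle h^2\rangle\sim N$. For small $\delta$, (\ref{ramp}) gives $\cE(h)\le(1+2\varepsilon)\lambda N$. Let $P^\circ$ be the kernel killed at $x=0$. For even $k$, Jensen's inequality for its spectral measure yields
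\[
Ns_k\ge\langle h\,(P^\circ)^kh\rangle\ge\langle h^2\rangle\big(1-\cE(h)/\langle h^2\rangle\big)^k .
\]
With (\ref{surv}) and the monotonicity of $s_k$, this proves Theorem~\ref{main}(ii).

Since $\mathbb P({\cal T}_N>k)\le Ns_k$, (\ref{surv}) gives the upper bound in Theorem~\ref{main}(i) in probability. Moreover, (\ref{frozen}) alone gives (\ref{eigen}) with $\lambda'=c\lambda$ and no error term. So $s_k\le e^{-c\lambda k}$ for all $k$, and ${\cal T}_N/[N(\log N)^2]$ is uniformly integrable.

\subsection{Lower bound}

Fix $0<\theta<\theta'<1$, and let $t=\lfloor\theta\alpha N(\log N)^2\rfloor$. We show that $\mathbb P({\cal T}_N>t)\to1$. The argument combines tilted walks, as in \cite{ls}, with a truncated second moment over finitely many scales, in the spirit of \cite{dprz,kistler,ber}.

\emph{A tree of targets.} Fix a large integer $K$, and put $r_j=L^{1-j/K}$. The root, at level $0$, is the origin. For $1\le j\le K-1$, the children of a point at level $j-1$ are the points within distance $r_{j-1}/10$ of it, on a grid of mesh $\lceil10r_j\rceil$ centered there. Their number is of order $L^{2/K}$.

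Let $x$ be a leaf, with ancestors $x^j$. For $3\le j<K$, let $h^j$ be the ramp from $r_j$ to $r_{j-1}/2$ centered at $x^j$. Let $A_j$ be its annulus enlarged by one lattice unit. Let $A_K$ be the disc of radius $r_{K-1}/2$ about $x$, and set
\[
h^K(\sigma,y)=\min\Big\{1,\frac{\log(1+|y-x|)}{\log(r_{K-1}/4)}\Big\},\qquad h=\frac1{K-2}\sum_{j=3}^Kh^j .
\]
The sets $A_j$ are disjoint. For large $L$, the function $h$ vanishes at $y=x$ and is positive elsewhere. Define
\[
W_x^j=\prod_{k<t:\ X_k\in A_j}\frac{h(\omega_{k+1})}{Ph(\omega_k)},\qquad W_x=\prod_{j=3}^KW_x^j .
\]
For $j<K$, the factor $W_x^j$ depends on the leaf only through $x^j$.

\emph{Any product of such factors over pairwise disjoint regions has mean one.} Indeed, at each step at most one factor changes, and it is multiplied by a variable of conditional mean one. This holds however strongly the spins in the different regions are correlated.

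\emph{The tilted dynamics.} Under $\mathbb Q_x=W_x\mathbb P$, the kernel is $P(\omega,\omega')h(\omega')/Ph(\omega)$. It is reversible for the weight $h\,(Ph)\,m\nu$. The function $h\,Ph$ is bounded, and equals $1$ on the set $O$ of sites farther than $r_2$ from $x$. So $\mathbb Q_x$ is within $o(1)$ in total variation of the stationary tilted chain, with which we compute.

Consider the event
\[
G_x=\big\{X_0\ne x,\ \ W_x^j\le L^{2\theta'/K}\text{ for }3\le j<K,\ \ W_x^K\le L^{1-\theta'}\big\}.
\]
We claim that, for large $K$ and small $\varepsilon$ in (\ref{ramp}), with $C$ independent of $K$,
\begin{equation}\label{good}
\mathbb Q_x(G_x)\ge1-\frac C{K(1-\theta')}-o(1).
\end{equation}
Put $\xi=h(\omega')/Ph(\omega)-1$. Then $P\xi=0$ and $P(\xi^2)\le P(dh)^2/(Ph)^2$.

First let $j<K$. On $A_j$ we have $\xi=o(1)$ uniformly. An increment of $\log W_x^j$ thus has conditional mean at most $(1+o(1))\Gamma$ and conditional variance at most $C\Gamma$, where
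\[
\Gamma=1_{A_j}\frac{P(dh)^2}{2h\,Ph}.
\]
Let $\eta(\sigma)=\sum_ym_y\,h\,(Ph)\,\Gamma$. We always have $\eta=O(1/\log L)$, and by (\ref{ramp}),
\[
\eta\le\frac{(1+2\varepsilon)K}{2\alpha(K-2)^2\log L}\qquad\text{w.o.p.}
\]
In particular, the martingale part of $\log W_x^j$ has variance $O(t/(N\log L))=O(\log L)$.

Compare $\Gamma$ with $\bar\Gamma(\sigma,y)=\eta(\sigma)1_O(y)/\sum_{z\in O}m_z$. For any $f$, the sum $\sum_ym_y\,h\,(Ph)(\Gamma-\bar\Gamma)f$ equals $\eta$ times a difference of two averages of $f(\sigma,\cdot)$ over sites outside $A_K$.

Between such sites, the resistance bound in (\ref{frozen}) holds without using the disc of radius $r_{K-1}/4$ about $x$. To see this, apply the Poincar\'e inequality along chains of $O(\log L)$ overlapping squares of geometrically growing size that avoid the disc. Outside that disc, $h\ge1/(2K)$. Thus, if $\cE^h$ is the tilted Dirichlet form,
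\[
\big|\langle h\,(Ph)(\Gamma-\bar\Gamma)f\rangle\big|^2\le\frac{C_K}{\log L}\,\cE^h(f).
\]

After normalizing the measure, this says that $\Gamma-\bar\Gamma$ has squared $H_{-1}$ norm $O(1/(N\log L))$. For a stationary reversible chain, the spectral theorem gives $\mathbb E(\sum_{k<t}g(\omega_k))^2\le2t\|g\|_{-1}^2$. Hence $\sum_{k<t}(\Gamma-\bar\Gamma)(\omega_k)$ has second moment $O(\log L)$.

By a union bound, the estimates on $\eta$ and on $\sum_{z\in O}m_z\sim N$ hold at all times $k<t$ with probability $1-o(1)$. Therefore, with probability $1-o(1)$,
\[
\log W_x^j\le\Big(\frac{2\theta(1+2\varepsilon)K}{(K-2)^2}+o(1)\Big)\log L\le\frac{2\theta'}K\log L .
\]

For $j=K$, use $(1+\xi)\log(1+\xi)\le\xi+\xi^2$, and $Ph\ge ch$ from (P3). The mean of $\log W_x^K$ is then at most
\[
\frac{Ct}{NK^2\log r_{K-1}}\le\frac{C\log L}K .
\]
The tilted mean of $1/W_x^K$ is at most one, so the negative part of $\log W_x^K$ has mean at most one. Markov's inequality completes the proof of (\ref{good}).

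\emph{The second moment.} Let $Y$ be the average of $W_x1_{G_x}$ over the leaves. Then $\mathbb EY$ is at least the right side of (\ref{good}). If $Y>0$, some leaf is unvisited at time $t$.

Take distinct leaves $x,y$ whose last common ancestor is at level $i\le K-2$. Such pairs form a fraction $O(L^{-2i/K})$ of all pairs. Their common regions, at levels up to $i$, and their separate regions, at levels from $i+2$ on, are pairwise disjoint.

On $G_x\cap G_y$, bound one copy of each common factor, and both factors at level $i+1$, by $L^{2\theta'/K}$. Since levels $1$ and $2$ carry no factor, at most $i$ factors are bounded in this way. The remaining product has mean one, so
\[
\mathbb E\big(W_xW_y1_{G_x\cap G_y}\big)\le L^{2\theta'i/K}.
\]
Pairs with $i=0$ thus contribute at most $1$ to $\mathbb EY^2$, and pairs with $i\ge1$ contribute $o(1)$. The diagonal contributes
\[
O\big(L^{-2(1-\theta')(K-1)/K+1-\theta'}\big)=o(1).
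\]
Consequently
\[
\liminf_{L\to\infty}\mathbb P({\cal T}_N>t)\ge\liminf_{L\to\infty}\frac{(\mathbb EY)^2}{\mathbb EY^2}\ge\Big(1-\frac C{K(1-\theta')}\Big)^2 .
\]
Letting $K\to\infty$ completes the proof of Theorem~\ref{main}(i).

\section{Returns and distinct sites}\label{ret}

The short-time laws follow from the same estimates. By translation invariance we may start the walker at $0$. Fix $u>0$, and set
\[
s=e^{u/n}-1,\qquad\ell=\lfloor\min\{s^{-1/2},L/10\}\rfloor,\qquad\cE_s(f)=\cE(f)+s\langle f^2\rangle .
\]
Since $n=o(N\log N)$, we have $2\log\ell\sim\log n$ and $s\le\ell^{-2}=o(s\log\ell)$.

Let $f=(s+1-P)^{-1}1_{\{x=0\}}$. Then $\|f\|_\infty\le1/s\le\ell^3$, and
\[
G:=\cE_s(f)=\nu\big(mf(\cdot,0)\big)=\sum_{k\ge0}(1+s)^{-k-1}\mathbb P(X_k=0).
\]
By (\ref{mix}), the conditional mean of $m$ given the spins outside a large fixed box is within $\varepsilon$ of $1$. Any two configurations that differ only inside that box are joined by a bounded sequence of elementary moves, starting and ending at the origin. The mean conditional variance of $f(\cdot,0)$ is therefore at most $C_\varepsilon\cE(f)$. It follows that
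\[
G\le(1+\varepsilon)f_{\rm in}+C_\varepsilon\sqrt G .
\]
Since $f_{\rm out}^2\le C\ell^{-2}\langle f^2\rangle$, Proposition~\ref{prop} gives $f_{\rm in}^2\le(1+\varepsilon)2\alpha(\log\ell)G+o(1)$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{Gup}
G\le(1+o(1))\,\alpha\log n .
\end{equation}

The function $g(\omega)=\mathbb E_\omega(1+s)^{-\tau}$ minimizes $\cE_s$ among functions equal to one at $x=0$. With $D_{-1}=0$, translation invariance gives
\[
\cE_s(g)=s\langle g\rangle=s\sum_{k\ge0}(1+s)^{-k}\,\mathbb E(D_k-D_{k-1}).
\]
As a competitor take $1-h$, where $h$ is the ramp from $\ell^\delta$ to $\ell^{1-\delta}$. Then $s\langle(1-h)^2\rangle=O(\ell^{-2\delta})$. Using (\ref{ramp}) and letting $\delta,\varepsilon\to0$, we get
\begin{equation}\label{Cup}
\cE_s(g)\le\frac{1+o(1)}{\alpha\log n}.
\end{equation}

The associated bilinear form satisfies $\cE_s(f,g)=\nu(m)\to1$. By Cauchy--Schwarz, $G\,\cE_s(g)\ge1-o(1)$. Hence (\ref{Gup}) and (\ref{Cup}) are both asymptotic equalities, for every $u>0$. The continuity theorem for Laplace transforms, applied on the time scale $n$, gives
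\[
\mathbb ER_n\sim\alpha\log n,\qquad\mathbb ED_n\sim\frac n{\alpha\log n}.
\]
This proves Theorem~\ref{main}(iii).

\section{Conclusions}\label{concl}

For a walker in detailed balance with the Ising spins that it flips, the four laws (\ref{fits}) hold at every temperature, and their amplitudes obey (\ref{amplitudes}). Neither criticality nor phase coexistence changes a power of the logarithm. The maxima of $\alpha$ and $a_R$ coincide with the minima of $a_D$ and of the rescaled $A_D$, which is the pattern reported in \cite{abcv}. For rule (B) the slowing down is strict at all finite positive temperatures, and it disappears at both ends of the temperature axis.

We have not located the maximum of $\alpha$, so the proposal of \cite{abcv} that it lies at the critical point remains open. We have also treated only spin $1/2$.

The main open problem is the unmodified, irreversible rule, whose steady state is unknown. At high temperature it is close to the class studied here. Expanding the weights gives $Z_x(\sigma^x)/Z_x(\sigma)=1+\beta\Delta E_x/5+O(\beta^2)$. Multiplying the acceptance ratio of rule (B) by $e^{-\beta\Delta E_x/5}$ thus produces a rule that differs from the original by $O(\beta^2)$ per step. It satisfies (P1)--(P3) for the Ising measure at inverse temperature $6\beta/5$, so Theorem~\ref{main} applies to it. Whether (\ref{amplitudes}) survives the remaining irreversible part is not settled here.

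\end{document}
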